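\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=24mm]{geometry}
\numberwithin{equation}{section}
\setenumerate{leftmargin=*,label=\textup{(\alph*)}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\VZ}{\mathsf{Z}}
\newcommand{\VM}{\mathsf{M}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\ee}{\mathsf{e}}
\DeclareMathOperator{\gr}{gr}
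\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Kil}{Kil}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mthm}{Main Result}

\begin{document}

\title{Rank-one reduction for invariant chiral differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The chiral differential operators on a smooth affine $G$-variety that commute with the currents of $G$ form a vertex algebra. Examples include affine cosets and commutants in $\beta\gamma$ systems. We map this algebra, by a Miura map, to the chiral differential operators on the quotient by a maximal unipotent subgroup. Under a codimension condition on stabilisers, we show at every level that the map is injective and that its image is cut out by one rank-one condition for each simple root. This covers the diagonal cosets of all simple Lie algebras, and the $\beta\gamma$ systems of all but finitely many representations (without trivial summands) of each simple group. The rank-one conditions hold automatically unless a shifted level is a non-positive rational number. Away from such levels, and for a spherical variety, the image is the joint kernel of fermionic screening operators, one for each Borel-stable divisor.
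\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Given a reductive group $G$, a smooth affine $G$-variety $X$ and an equivariant sheaf $\cD$ of chiral differential operators on $X$ \cite{MSV99,GMS04}, the global sections that commute with the affine currents of $G$ form a vertex algebra
\begin{equation}
  \VZ(X)=\Gamma(X,\cD)^{\fg[t]}.
\end{equation}
Its elements are the \emph{invariant chiral differential operators}. When $X$ is a representation, $\VZ(X)$ is the commutant of an affine vertex algebra in a $\beta\gamma$ system. When $X$ is a group, suitable choices of $G$ give the cosets of universal affine vertex algebras.

For ordinary differential operators, Knop's Harish-Chandra homomorphism identifies the centre of the algebra of invariant operators, which is the whole algebra if $X$ is spherical \cite{Kno94}. Describing $\VZ(X)$ is the \emph{commutant problem} taken up by Lian and Linshaw \cite{LL07}. Linshaw treated representations of tori \cite{Lin09}, and Linshaw, Schwarz and Song used arc spaces to find generators for families of standard representations of classical groups \cite{LSS15}. For cosets that depend on a level, Creutzig and Linshaw showed that the structure at generic level is governed by an orbifold of free fields \cite{CL19}.

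For affine vertex algebras and W-algebras, a different kind of answer is available. They embed in free-field algebras, and at generic level the image is the joint kernel of screening operators \cite{Fre07,Gen17}. The principal W-algebra is moreover an intersection of subalgebras attached to the simple roots \cite[App.~B]{BFN16}. Free-field descriptions of cosets have long been sought \cite{BMP91}. Systems of fermionic screening operators have been found or proposed for particular families, among them the diagonal $\sltwo$ coset \cite{FS01} and the cosets for $\mathfrak{gl}_n\subset\mathfrak{gl}_{n+1}$ and $\mathfrak{so}_n\subset\mathfrak{so}_{n+1}$ \cite{LS16,BFM18,LS18,PR19}.

Two things stand in the way of a general statement. The level is often fixed by $X$, and is negative rational for $\beta\gamma$ systems, so that neither deformation arguments nor complete reducibility are available. Also, an invariant function on the arc space of $T^*X$ need not be the symbol of an invariant operator.

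This paper gives a description of $\VZ(X)$, valid at every level, for a class of varieties that we call \emph{full}. The point is that the obstructions to lifting symbols can be detected in codimension one in $T^*X$, where only Levi subgroups of semisimple rank one are visible.

\subsection{Outline}
Section~\ref{sec:setup} recalls chiral differential operators and defines full varieties (Definition~\ref{def:full}). We check there that fullness holds for all sufficiently large representations of a simple group, and for the varieties that produce the diagonal cosets and the two families of cosets just mentioned.

Let $B=TN$ be a Borel subgroup. In Section~\ref{sec:miura}, we reduce $\cD$ by $N$ on the locus where $N$ acts freely. The sections of the result that commute with the currents of $T$ form a vertex algebra $\VM(X)$, and there is a \emph{Miura map} $\VZ(X)\to\VM(X)$. Reducing instead by the unipotent radical of a minimal parabolic subgroup gives, for each simple root $\alpha$, an algebra $\VZ_\alpha$ of invariant operators for a group of semisimple rank one. Section~\ref{sec:image} determines the image of the Miura map.

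\begin{mthm}[Theorem~\ref{thm:main}]
Let $X$ be full and let the level be arbitrary. The Miura map $\VZ(X)\to\VM(X)$ is injective. An element of $\VM(X)$ is in its image if and only if it is the Miura image of an element of $\VZ_\alpha$ for every simple root $\alpha$.
\end{mthm}

In the examples above, the condition for $\alpha$ says that one tensor factor of the element lies in the Wakimoto realisation of an affine $\sltwo$ vertex algebra (Proposition~\ref{prop:sl2}). Call the level \emph{nonresonant} if $k+h^\vee\notin\QQ_{\leqslant0}$ on every simple ideal of $\fg$. At these levels, there is nothing left to impose.

\begin{mthm}[Theorem~\ref{thm:nonres}]
Let $X$ be full and let the level be nonresonant. Then the Miura map $\VZ(X)\to\VM(X)$ is an isomorphism.
\end{mthm}

If $X$ is also spherical, then $\VM(X)$ lies in a Heisenberg vertex algebra $\pi$ whose rank is that of $G$. Each $B$-stable prime divisor $D\subset X$ determines a field $\nu_D\in\pi$ of norm $1$.

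\begin{mthm}[Theorem~\ref{thm:spherical}]
Let $X$ be full and spherical, and let the level be nonresonant. Then
\begin{equation}
  \VZ(X)\simeq\bigcap_D\ker\int\ee^{\nu_D}(z)\,\mathrm{d}z\subset\pi .
\end{equation}
\end{mthm}

Our use of codimension one is modelled on the argument for principal W-algebras in \cite[App.~B]{BFN16}, and the dimension counts in Section~\ref{sec:divisors} follow Knop's analysis of Borel orbits \cite{Kno95}. In Section~\ref{sec:spherical} we bosonise a $\beta\gamma$ pair and read its screening operator in new free fields. This technique comes from inverse quantum hamiltonian reduction \cite{Ada19,Feh23}.

We do not treat varieties that are not full. In particular, $X=G$ with the action of $G\times G$, whose invariants at the critical level form the Feigin--Frenkel centre, is not covered. Section~\ref{sec:outlook} discusses this and other questions, and Appendix~\ref{app:examples} writes out the results for cosets.

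\section{The vertex algebra $\VZ(X)$}\label{sec:setup}

\subsection{Chiral differential operators}
Throughout, $G$ is a connected complex reductive group of rank $r$ with Weyl group $W$. For a simple root $\alpha$, let $P_\alpha=L_\alpha U_\alpha\supset B$ be the minimal parabolic subgroup, and let $\fs_\alpha\subset\fl_\alpha$ be the corresponding copy of $\sltwo$. We identify $\fg^*$ with $\fg$ when speaking of semisimple parts and roots. The arc space of a variety $Y$ is denoted by $JY$.

Let $X$ be a smooth irreducible variety. A sheaf $\cD$ of \emph{chiral differential operators} on $X$ is a sheaf of vertex algebras, graded by a weight in $\ZZ_{\geqslant0}$. In \'etale coordinates it is a $\beta\gamma$ system with coefficients in $\cO_X$, possibly twisted by a closed $3$-form. We use the following standard properties \cite{MSV99,GMS04}.
\begin{enumerate}
\item The weight $0$ part is $\cO_X$, and the weight $1$ part is an extension of vector fields by $1$-forms.
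\item Counting vector fields defines a filtration $0=F_{-1}\subset F_0\subset F_1\subset\cdots$, with the weight $w$ part contained in $F_w$. The associated graded $\gr\cD$ is the Poisson vertex algebra of functions on $JT^*X$. If $X$ is affine, taking $\gr$ commutes with taking global sections.
\item The sheaf $\cD$ can be pulled back along \'etale maps.
\end{enumerate}

Suppose that $G$ acts on $X$, and let $\kappa$ be an invariant symmetric form on $\fg$. We call $\cD$ \emph{equivariant of level $\kappa$} if it is a $G$-equivariant sheaf equipped with an equivariant homomorphism $\VV^\kappa(\fg)\to\Gamma(X,\cD)$ from the universal affine vertex algebra. The currents $J^x$ must have weight $1$, and their zero modes must give the derivative of the action. The non-negative modes of the currents then preserve each $F_j$ and integrate to a rational action of $JG$ on $\Gamma(X,\cD)$. On symbols, this is the action induced from $T^*X$. The \emph{shifted level} is $\hat\kappa=\kappa+\frac12\Kil_\fg$, which is $k+h^\vee$ on a simple ideal in the usual normalisation.

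A connected linear algebraic group $K$, acting on itself on the left, has such an algebra $\cD_K$ at every level $\kappa$. It is generated by $\cO(K)$ and the currents, and it is the module induced from the $\fk[t]$-module $\cO(JK)$. The commutant of the currents is generated by the \emph{right currents} \cite{AG02,GMS01}:
\begin{equation}\label{eq:right}
  \cD_K^{\fk[t]}=\VV^{-\kappa-\Kil_\fk}(\fk).
\end{equation}
So if $H\subset K$ are connected reductive groups and $K\times H$ acts on $X=K$ from both sides, then $\VZ(X)$ is the coset $\Com(\VV^{\kappa'}(\fh),\VV^{\kappa'}(\fk))$, where $\kappa'=-\kappa-\Kil_\fk$ is arbitrary.

\subsection{Full varieties}\label{sec:full}
From now on, $X$ is a smooth irreducible affine $G$-variety, with moment map $\mu\colon T^*X\to\fg^*$. For an irreducible closed $B$-stable subvariety $Y\subset X$ and a general point $y\in Y$, put
\begin{equation}
  c(Y)=\operatorname{codim}_XY,\qquad u(Y)=\dim N_y,\qquad s(Y)=\dim B_y/N_y .
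\end{equation}

\begin{definition}\label{def:full}
The $G$-variety $X$ is \emph{full} if $u(X)=s(X)=0$ and $c(Y)>u(Y)$ for every $Y\neq X$.
\end{definition}

Vinberg's theorem \cite{Vin86} states that the codimension of a general $B$-orbit in $Y$ is at most that of a general $B$-orbit in $X$. When $u(X)=s(X)=0$, it reads
\begin{equation}\label{eq:vinberg}
  c(Y)\geqslant u(Y)+s(Y).
\end{equation}
Let $\Sigma=\mu^{-1}(\fn^\perp)$ and $d=2\dim X-\dim N$, and let $\mu_T\colon\Sigma\to(\fb/\fn)^*=\ft^*$ be induced by $\mu$. Over a dense open subset of $Y$, the variety $\Sigma$ is a vector bundle $\Sigma(Y)$ with
\begin{equation}\label{eq:dim}
  \dim\Sigma(Y)=d-c(Y)+u(Y).
\end{equation}
The map $\mu_T$ sends each of its fibres onto a subspace of codimension $s(Y)$.

\begin{lemma}\label{lem:full}
Suppose that $u(X)=s(X)=0$.
\begin{enumerate}
\item If $X$ is full, then $\Sigma$ is irreducible of dimension $d$.
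\item If $\mu^{-1}(\lambda)$ is irreducible for general $\lambda\in\ft^*$, then $X$ is full.
\end{enumerate}
\end{lemma}

\begin{proof}
Every component of $\Sigma$ has dimension at least $d$. If $X$ is full, then \eqref{eq:dim} shows that every component dominates $X$, so it is the closure of $\Sigma(X)$.

If $X$ is not full, then by \eqref{eq:vinberg} some $Y\neq X$ has $c(Y)=u(Y)$ and $s(Y)=0$. We may take $\Sigma(X)$ and $\Sigma(Y)$ disjoint, and both meet $\mu_T^{-1}(\lambda)$ in dimension $d-r$, the former in an open subset. For regular $\lambda$, the variety $\mu_T^{-1}(\lambda)\simeq N\times\mu^{-1}(\lambda)$ is therefore reducible.
\end{proof}

\begin{proposition}\label{prop:examples}
The following varieties are full.
\begin{enumerate}
\item A representation $V$ of a simple group $G$ with $V^G=0$ and $\dim V\geqslant2\dim\fb\dim\fg$.
\item $X=K\times K$ for a simple group $K$, where $G=K^3$ acts by $(a,b,c)\cdot(x,y)=(axc^{-1},byc^{-1})$.
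\item $X=K$ with $G=K\times H$, where $(K,H)$ is $(\mathrm{GL}_{n+1},\mathrm{GL}_n)$ or $(\mathrm{SO}_{n+1},\mathrm{SO}_n)$ and $n\geqslant2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $m$ be the rank on $V$ of a highest root vector. This vector lies in the closure of $\CC^\times G\cdot x$ for every nonzero $x\in\fg$, so every such $x$ has rank at least $m$. Its conjugates span $\fg$ and $V=\fg V$, whence $\dim V\leqslant m\dim\fg$ and $m\geqslant2\dim\fb$. The points with infinite stabiliser in $B$ thus have codimension at least $m-\dim\fb+1>\dim\fb$.

(b) A point of $X$ determines three Borel subgroups of $K$. Its stabiliser in $B$ is their intersection, which is generically finite, and its stabiliser in $N$ is the intersection $N_1\cap N_2\cap N_3$ of their unipotent radicals. Suppose that $u(Y)>0$, and let $m\geqslant u(Y)$ be the general value of $\dim N_1\cap N_2$ on $Y$. By the Bruhat decomposition, the locus where $\dim N_1\cap N_2=m$ has codimension $m$. If $m=u(Y)$, then $N_1\cap N_2\subset N_3$ is a further proper condition. In either case $c(Y)>u(Y)$.

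(c) The classical branching rules are multiplicity free, so $B$ has an open orbit. Its stabiliser is finite because $\dim B=\dim X$. A general fibre $\mu^{-1}(\lambda)$ is a torus bundle over the set of $\xi\in\fk$ with a prescribed conjugacy class and a prescribed general diagonal component in $\fh$. The remaining entries of $\xi$ are pairs $x_i,y_i$ of opposite weights for the maximal torus of $H$, and at most one entry of weight zero. The trace or Pfaffian fixes this last entry, and the characteristic polynomial fixes each $x_iy_i$ at a nonzero value. The set is therefore a torus, and Lemma~\ref{lem:full} applies.
\end{proof}

\section{The Miura map}\label{sec:miura}

\subsection{Splitting off a group}
Let $K$ be a connected linear algebraic group acting on $X$. A \emph{$K$-chart} is an equivariant \'etale map $K\times S\to X$, with $S$ smooth and affine. Taking $S$ transverse to an orbit shows that $K$-charts cover the locus of points with finite stabiliser.

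\begin{lemma}\label{lem:split}
Let $\cD$ be the algebra of sections of an equivariant sheaf of chiral differential operators on $K\times S$.
\begin{enumerate}
\item If $v\in\cD$ and $\fk[t]v\subset F_j$, then $v$ is congruent modulo $F_j$ to an element of $\cD^{\fk[t]}$.
\item We have $\cD=\cD_K\otimes\cD_S$, where $\cD_K$ is generated by $\cO(K)$ and the currents, and $\cD_S$ is an algebra of chiral differential operators on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each graded piece of $\cD$ is the tensor product of $\cO(JK)$ with a trivial module, so it is an injective rational $JK$-module. Hence $H^1(JK,F_j)=0$, which proves (a).

By (a), every vector field on $S$ has an invariant lift of weight $1$. This lift commutes with $\cO(K)$, as well as with the currents, and so does $\cO(S)$. The commutant $\cD_S$ of $\cD_K$ therefore has all of $\cO(JT^*S)$ among its symbols. It has no others, since its symbols Poisson commute with $\cO(JT^*K)$. The product map $\cD_K\otimes\cD_S\to\cD$ is thus bijective on symbols.
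\end{proof}

\subsection{Reduction by a unipotent radical}\label{sec:reduction}
Let $\cD$ be equivariant of level $\kappa$ on $X$, and let $P=LU\supset B$ be a parabolic subgroup. Let $X_P$ be a nonempty $P$-stable open set on which $U$ has trivial stabilisers, and put
\begin{equation}
  \Sigma_P=\mu^{-1}(\fu^\perp)\cap T^*X_P .
\end{equation}
This is a vector bundle over $X_P$. The quotient $X_P/U$ is a smooth algebraic space, and a section of a sheaf on it is a compatible family of sections on $U$-charts.

On a $U$-chart, let $\fu_{<0}\cD$ be the span of the images of the modes $J^x_{(-m)}$ with $x\in\fu$ and $m\geqslant1$. Define
\begin{equation}
  \overline{\cD}_U=\cD/\fu_{<0}\cD,\qquad \cK=\cD^{\fu[t]},\qquad \cI=\cK\cap\fu_{<0}\cD,\qquad \cD_{/U}=\cK/\cI\subset\overline{\cD}_U .
\end{equation}
By Lemma~\ref{lem:split} and \eqref{eq:right}, we have $\cK=\VV^0(\fu)\otimes\cD_S$ and $\overline{\cD}_U=\cO(JU)\otimes\cD_S$. In particular, $\gr\overline{\cD}_U$ consists of the functions on $J\Sigma_P$. Let $\VV^0(\fu)_+$ be the ideal generated by the right currents.

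\begin{lemma}\label{lem:reduction}
\leavevmode
\begin{enumerate}
\item On a chart, $\cI=\VV^0(\fu)_+\otimes\cD_S$. Hence $\cD_{/U}\simeq\cD_S$ is a sheaf of chiral differential operators on $X_P/U$.
\item The action of $\fl[t]$ preserves $\cK$ and $\cI$. It makes $\cD_{/U}$ equivariant for $L$, with shifted level $\hat\kappa|_\fl$.
\item Where $N$ acts freely, the projection $\overline{\cD}_U\to\overline{\cD}_N$ identifies the reduction of $\cD_{/U}$ by $N\cap L$ with $\cD_{/N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a cocharacter of the centre of $L$ with positive weights on $\fu$. Conjugation by it grades $\cD_U$. The left and right currents have positive degree, while $1$-forms and non-constant homogeneous functions have negative degree. A homogeneous vector field on $U$ of non-negative degree therefore has exactly one homogeneous lift. This lift has the form $\sum_xJ^x_{(-1)}f_x$ with $f_x\in\cO(U)$, so it lies in $\fu_{<0}\cD_U$.

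(a) It follows that the right currents lie in $\fu_{<0}\cD_U$. This subspace is stable under $\partial$ and under the modes of the right currents, and it does not contain the vacuum. It therefore meets $\VV^0(\fu)$ in $\VV^0(\fu)_+$.

(b) For $\ell\in\fl$, let $J_U^\ell\in\fu_{<0}\cD_U$ be the degree zero lift of the vector field on $U$ given by conjugation. Degree considerations give
\begin{equation}
  J_U^\ell(z)J^x(w)\sim\frac{J^{[\ell,x]}(w)}{z-w},\qquad x\in\fu .
\end{equation}
Hence $J^\ell-J^\ell_U\in\cK$, and we may write
\begin{equation}\label{eq:Jsplit}
  J^\ell=J_U^\ell+j^\ell+i^\ell,\qquad j^\ell\in\cD_S,\quad i^\ell\in\cI .
\end{equation}
The non-negative modes of $J^\ell_U$ preserve $\VV^0(\fu)$ and its grading, and they kill the vacuum. So $\fl[t]$ preserves $\cK$ and $\cI$, and acts on the quotient by the modes of the $j^\ell$. The class of $j^\ell$ in $\overline{\cD}_U$ is that of $J^\ell$, so it does not depend on the chart. In exponential coordinates, $\cD_U$ is a $\beta\gamma$ system and the $J^\ell_U$ are its quadratic currents, of level $-\tr_\fu(\operatorname{ad}\ell\operatorname{ad}\ell')$. The $j^\ell$ are thus currents of level $\kappa+\tr_\fu(\operatorname{ad}\ell\operatorname{ad}\ell')=\hat\kappa-\frac12\Kil_\fl$.

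(c) Let $e\in\fn\cap\fl$, $v\in\cD_S$ and $m\geqslant1$. By \eqref{eq:Jsplit}, $j^e_{(-m)}v\equiv J^e_{(-m)}v$ modulo $\fu_{<0}\cD$. The reduction of $\cD_{/U}$ by $N\cap L$ therefore maps to $\overline{\cD}_N$. This map is injective on symbols, and its image contains $\cD_{/N}$, because $\cD^{\fn[t]}$ maps homomorphically into the $(\fn\cap\fl)[t]$-invariants of $\cD_{/U}$. The two sheaves have the same symbols, so they agree.
\end{proof}

Now let $X$ be full. We take $X_B$ to be the whole locus where $N$ has trivial stabilisers. For each simple root $\alpha$, we take $X_\alpha=X_{P_\alpha}$ to be \emph{any} nonempty $P_\alpha$-stable open set on which $U_\alpha$ has trivial stabilisers. Put
\begin{equation}
  \VM(X)=\Gamma(X_B/N,\cD_{/N})^{\ft[t]},\qquad
  \VZ_\alpha=\Gamma(X_\alpha/U_\alpha,\cD_{/U_\alpha})^{\fl_\alpha[t]} .
\end{equation}

\begin{definition}
The \emph{Miura map} of $X$ is the homomorphism $\VZ(X)\to\VM(X)$ induced by $\cK\to\cK/\cI$ for $P=B$.
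\end{definition}

By Lemma~\ref{lem:reduction}(c), the Miura map for the action of $L_\alpha$ sends $\VZ_\alpha$ to sections of $\cD_{/N}$ over $(X_\alpha\cap X_B)/N$. It therefore makes sense to ask whether an element of $\VM(X)$ is the Miura image of an element of $\VZ_\alpha$. This holds for every element that comes from $\VZ(X)$.

\section{The image of the Miura map}\label{sec:image}

The proof of the first main result has two parts. We first show that the varieties $\Sigma_P$, for $P=B$ and $P=P_\alpha$, give \'etale charts that reach every $G$-stable divisor of $T^*X$. We then build invariant operators one symbol at a time by descent along these charts.

\subsection{Divisors in the cotangent bundle}\label{sec:divisors}
For $P=B$ or $P_\alpha$, consider the action map
\begin{equation}
  p_P\colon G\times_P\Sigma_P\longrightarrow T^*X .
\end{equation}
It is an open part of the base change along $\mu$ of the Grothendieck map $G\times_P\fu^\perp\to\fg^*$. So it is \'etale at $\xi\in\Sigma_P$ whenever no root of $\fu$ vanishes on the semisimple part of the $\fl$-component of $\mu(\xi)$.

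\begin{lemma}\label{lem:cover}
Let $X$ be full. Every $G$-stable prime divisor $\Delta\subset T^*X$ meets the image of the \'etale locus of $p_B$ or of some $p_{P_\alpha}$.
\end{lemma}

\begin{proof}
Since $G\cdot\Sigma=T^*X$, there is a component $E$ of $\Sigma\cap\Delta$ with $G\cdot E=\Delta$. It has dimension at least $\dim\Delta-\dim G/B=d-1$, so it is a divisor in the irreducible variety $\Sigma$. Let $Y$ be the closure of its image in $X$. By \eqref{eq:dim} and \eqref{eq:vinberg}, either $Y=X$, or else
\begin{equation}\label{eq:second}
  E=\overline{\Sigma(Y)},\qquad c(Y)=u(Y)+1,\qquad s(Y)\leqslant1 .
\end{equation}
In the first case $\mu_T$ is surjective on the fibres of $\Sigma(X)$. In the second, it maps the fibres of $\Sigma(Y)$ onto subspaces of codimension at most $1$. Either way, at most one positive root vanishes on the image of a general point of $E$.

For $y\in X$ and a simple root $\alpha$, let $\fl_y$ denote the image in $\fl_\alpha$ of the stabiliser of $y$ in $\fp_\alpha$. The $\fl_\alpha$-components of the moments of covectors at $y$ that lie in $\mu^{-1}(\fu_\alpha^\perp)$ fill out $\fl_y^\perp$.

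\smallskip\noindent\emph{Case 1: no root vanishes.}
Choose $E$ with $u=u(Y)$ as small as possible. If $u=0$, then $E$ meets the \'etale locus of $p_B$. Suppose that $u>0$, so that \eqref{eq:second} holds and $c(Y)\geqslant2$. Then $Y$ is not $G$-stable, because $\Delta$ is a divisor. Some $P_\alpha$ therefore moves $Y$, and $Y'=\overline{P_\alpha Y}$ has codimension $u$. By fullness, $u(Y')<u$. As $U_\alpha$ is normal in $P_\alpha$, its general stabilisers on $Y$ and $Y'$ have the same dimension. This dimension must be $u-1$, since $U_\alpha$ has codimension one in $N$.

For a general covector $\xi\in E$ at $y$, the algebra $\fl_y$ thus contains the root vector $e_\alpha$. The $\fs_\alpha$-component of $\mu(\xi)$ is nonzero and semisimple, so it lies in exactly two Borel subalgebras of $\fs_\alpha$. The nilradical of the second is not contained in $\fl_y$, for otherwise $\fs_\alpha\subset\fl_y$ and this component would vanish. Choose $g\in P_\alpha$ moving the second Borel subalgebra to the standard one. Then $g\xi\in\Sigma\cap\Delta$ and $\dim N_{gy}=u-1$. The $G$-orbits of the covectors obtained in this way are dense in $\Delta$, which contradicts the minimality of $u$.

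\smallskip\noindent\emph{Case 2: exactly one positive root vanishes.}
For general $\xi\in\Delta$, the semisimple part of $\mu(\xi)$ has centraliser conjugate to some $L_\alpha$. So there is an irreducible, locally closed, $P_\alpha$-stable subset $E'\subset\Delta\cap\mu^{-1}(\fu_\alpha^\perp)$ with the following properties: $G\cdot E'$ is dense in $\Delta$, the $\fs_\alpha$-component of $\mu$ is nilpotent on $E'$, and no root of $\fu_\alpha$ vanishes on the semisimple part. In particular,
\begin{equation}\label{eq:Eprime}
  \dim E'\geqslant2\dim X-\dim U_\alpha-1 .
\end{equation}
If $E'$ dominates $X$, then it meets the \'etale locus of $p_{P_\alpha}$ and we are done.

Suppose instead that its image has closure $Y'\neq X$. Let $u'\leqslant u(Y')$ be the dimension of a general stabiliser in $U_\alpha$ on $Y'$. Over a dense open subset of $Y'$, the variety $\mu^{-1}(\fu_\alpha^\perp)$ is a vector bundle of dimension $2\dim X-\dim U_\alpha-c(Y')+u'$. Fullness and \eqref{eq:Eprime} force $u'=u(Y')$, and force $E'$ to be dense in this bundle. For general $y\in Y'$, the annihilator of $\fl_y\cap\fs_\alpha$ in $\fs_\alpha^*$ then consists of nilpotent elements. It has dimension at most $1$, so $\fl_y$ contains a Borel subalgebra of $\fs_\alpha$.

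Evaluation at $y$ is a linear functional on the locally finite $\fs_\alpha$-module $\cO(Y')^{U_\alpha}$. It is killed by a Borel subalgebra, hence by $\fs_\alpha$. But $Y'$ is affine and $U_\alpha$ is unipotent, so these invariants separate general $U_\alpha$-orbits. It follows that $\fs_\alpha$ is tangent to the $U_\alpha$-orbit of $y$. Thus $u(Y')=u'+1$, a contradiction.
\end{proof}

\subsection{From rank one to arbitrary rank}

Over the regular semisimple locus of $\fg^*$, the Grothendieck map for $B$ is an \'etale Galois cover with group $W$. Its quotient by the simple reflection $s_\alpha$ is the map for $P_\alpha$. By Lemma~\ref{lem:full}(a), its base change to $T^*X$ is irreducible. Removing the images of the proper closed subsets that lie outside $X_B$ or $X_\alpha$, we obtain a dense, conical, $G$-stable open set $\Omega\subset T^*X$ such that
\begin{equation}\label{eq:galois}
  p_B^{-1}(\Omega)\to\Omega\ \text{ is Galois with group }W,\qquad p_{P_\alpha}^{-1}(\Omega)=p_B^{-1}(\Omega)/s_\alpha .
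\end{equation}
Forming arc spaces commutes with \'etale base change, so the same holds for the arc spaces.

\begin{theorem}\label{thm:main}
Let $X$ be full and let $\cD$ be equivariant of any level. The Miura map $\VZ(X)\to\VM(X)$ is injective. Its image consists of the $z\in\VM(X)$ that are, for every simple root $\alpha$, the Miura image of some $z_\alpha\in\VZ_\alpha$.
\end{theorem}

\begin{proof}
If an element of $\VZ(X)$ has zero image, then its symbol is a $JG$-invariant function that vanishes on $J\Sigma_B$. By \eqref{eq:galois}, the symbol is zero. This proves injectivity.

Now let $z_B=z$ and $z_{P_\alpha}=z_\alpha$ be as in the statement. We may assume that they are homogeneous of the same weight $w$. Below, $P=LU$ runs over $B$ and the $P_\alpha$. We construct, by descending induction on $j$, an element $v\in\Gamma(X,\cD)$ of weight $w$ such that
\begin{equation}\label{eq:induct}
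  \fg[t]v\subset F_j,\qquad v\equiv z_P\pmod{F_j}\ \text{ in }\overline{\cD}_U\text{ over }X_P,\ \text{ for every }P .
\end{equation}
For $j=w$ we take $v=0$, and the case $j=-1$ is the theorem.

Suppose that $v$ satisfies \eqref{eq:induct}. As $JG$ is connected, $gv-v\in F_j$ for all $g\in JG$. Let $C(g)\in\cO(JT^*X)$ be its symbol of degree $j$. Then $C$ is a $1$-cocycle of $JG$. Let $f_P\in\cO(J\Sigma_P)$ be the symbol of degree $j$ of $v-z_P$. Since $z_\alpha$ projects to $z$ in $\overline{\cD}_N$, the functions $f_{P_\alpha}$ and $f_B$ agree where both are defined. We claim that
\begin{equation}\label{eq:triv}
  g f_P-f_P=C(g)|_{J\Sigma_P},\qquad g\in JP .
\end{equation}

It suffices to check the infinitesimal form of \eqref{eq:triv} on a $U$-chart. By Lemma~\ref{lem:split}(a), $v$ is congruent modulo $F_j$ to some $v'\in\cK$. Represent $z_P$ by $\hat z\in\cD_S\subset\cK$. The image of $v'-\hat z$ in $\overline{\cD}_U$ lies in $F_j$, so $v'-\hat z\in\cI+F_j$ by Lemma~\ref{lem:reduction}(a). We can thus write
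\begin{equation}
  v=\hat z+i+a,\qquad i\in\cI,\quad a\in F_j ,
\end{equation}
and $f_P$ is the restriction of the symbol of $a$. Let $x\in\fp[t]$. Then $x(\hat z+i)\in\cI$, by Lemma~\ref{lem:reduction}(b) and the invariance of $z_P$. Hence $xv$ and $xa$ are elements of $F_j$ with the same image in $\overline{\cD}_U$. Their symbols agree on $J\Sigma_P$, which proves the claim.

By \eqref{eq:triv} and the cocycle identity, the formula
\begin{equation}
  \tilde f_P(g,\xi)=f_P(\xi)+C(g^{-1})(\xi)
\end{equation}
defines a function on $JG\times_{JP}J\Sigma_P=J(G\times_P\Sigma_P)$. Over $\Omega$, the function $\tilde f_B$ is the pullback of each $\tilde f_{P_\alpha}$. By \eqref{eq:galois}, it is invariant under every simple reflection, so it descends to a function $f$ on $J\Omega$. The pullback of $f$ along $p_P$ is $\tilde f_P$.

Every divisorial component of the complement of $\Omega$ is $G$-stable. Lemma~\ref{lem:cover} provides an \'etale neighbourhood of its generic point over which $f$ agrees with one of the regular functions $\tilde f_P$. Now $f$ depends only on jets of some finite order, and the corresponding jet space is a locally trivial bundle of affine spaces over the smooth variety $T^*X$. So $f$ has no polar divisor, and it is regular on $JT^*X$.

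By construction and density, $gf-f=C(g)$ for all $g\in JG$, and $f$ restricts to $f_P$ on $J\Sigma_P$. Also $f$ has weight $w$ and degree $j$, because $f_B$ does. Since $X$ is affine, $f$ is the symbol of some $v_1\in F_j\Gamma(X,\cD)$ of weight $w$. Then $v-v_1$ satisfies \eqref{eq:induct} with $j-1$ in place of $j$.
\end{proof}

\subsection{The rank-one conditions and nonresonant levels}
We next make the condition for a simple root $\alpha$ explicit. Let $K_\alpha=U_\alpha\rtimes\SL_2$, mapping onto the derived subgroup of $P_\alpha$. Let $k_\alpha$ be the level of $\fs_\alpha$ on $\cD_{/U_\alpha}$, and put $k'_\alpha=-k_\alpha-4$. By Lemma~\ref{lem:reduction}(b), $k_\alpha+2$ is a positive rational multiple of the shifted level $k+h^\vee$ of the simple ideal containing $\fs_\alpha$.

Let $\VM_\alpha=\VM(\SL_2)$, for the left action of $\SL_2$ on itself at level $k_\alpha$. Its elements are sections over $N\backslash\SL_2=\CC^2\setminus0$, and its Miura map is an embedding $\VV^{k'_\alpha}(\sltwo)\hookrightarrow\VM_\alpha$. Restriction to the big cell embeds $\VM_\alpha$ in the tensor product of a $\beta\gamma$ system and a rank one Heisenberg algebra. The composite is the Wakimoto realisation \cite{FG06}.

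Suppose that $K_\alpha$ has finite general stabiliser, and take $X_\alpha$ to be the locus of finite stabilisers. On a $K_\alpha$-chart $K_\alpha\times S$, Lemma~\ref{lem:split} gives $\cD_{/U_\alpha}=\cD_{\SL_2}\otimes\cD_S$. By Lemma~\ref{lem:reduction}(c), every $z\in\VM(X)$ therefore restricts to an element of $\VM_\alpha\otimes\cD_S$.

\begin{proposition}\label{prop:sl2}
Suppose that $K_\alpha$ has finite general stabiliser. Then $z\in\VM(X)$ is the Miura image of an element of $\VZ_\alpha$ if and only if its restriction to every $K_\alpha$-chart lies in
\begin{equation}
  \VV^{k'_\alpha}(\sltwo)\otimes\cD_S\subset\VM_\alpha\otimes\cD_S .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:right}, the left-hand side is the algebra of $\fs_\alpha[t]$-invariants of $\cD_{/U_\alpha}$ on the chart. This gives necessity. Conversely, the local preimages of $z$ are unique, so they glue. The embedding commutes with the action of the currents of the centre of $\fl_\alpha$, so the glued section is invariant under these as well.
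\end{proof}

The hypothesis holds in each case of Proposition~\ref{prop:examples}. In (a) it follows from $m>\dim\fp_\alpha$, and in (b) from the fact that two general unipotent radicals meet trivially. In (c) it follows from the next lemma, since irrational levels are available there.

\begin{lemma}\label{lem:finite}
If $X$ is full and carries an equivariant $\cD$ of nonresonant level, then every $K_\alpha$ has finite general stabiliser.
\end{lemma}

\begin{proof}
For general $y$, the stabiliser of $y$ in $U_\alpha$ is trivial, so the Lie algebra of $(K_\alpha)_y$ embeds in $\fs_\alpha$. Suppose that its image contains a nonzero nilpotent element. Moving this element to $\CC e_\alpha$ is a condition of codimension at most one. It gives some $Y$ with $c(Y)\leqslant1\leqslant u(Y)$, contrary to fullness.

If the stabiliser is infinite, then its identity component is therefore a torus of rank one. After translating $y$, the vector field of the coroot $h\in\fs_\alpha$ vanishes at the image of $y$ in $X_\alpha/U_\alpha$. Its linearisation $A$ has rational eigenvalues, two of which are $\pm2$. In local $\beta\gamma$ coordinates, any weight $1$ lift $j$ of this vector field has $j_{(1)}j=-\tr A^2$ at that point. Thus $2k_\alpha=-\tr A^2\leqslant-8$ is rational, and the level is resonant.
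\end{proof}

\begin{theorem}\label{thm:nonres}
Let $X$ be full and let the level be nonresonant. Then the Miura map $\VZ(X)\to\VM(X)$ is an isomorphism.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, Proposition~\ref{prop:sl2} and Lemma~\ref{lem:finite}, it is enough to show that $\VM_\alpha=\VV^{k'_\alpha}(\sltwo)$. Nonresonance says that $k'_\alpha+2=-(k_\alpha+2)\notin\QQ_{\geqslant0}$. In the Wakimoto realisation at noncritical level, the Sugawara operator $L_0$ is the weight grading \cite{Fre07}. Moreover, $\VM_\alpha$ is a rational module for the right action of $\SL_2$, and its weight $0$ part is $\CC$.

If $\VM_\alpha/\VV^{k'_\alpha}(\sltwo)$ is nonzero, then its lowest weight $w$ is positive. Its component of weight $w$ is killed by the positive modes, and it contains a simple $\sltwo$-module of some highest weight $l\in\ZZ_{\geqslant0}$. Hence
\begin{equation}
  0<w=\frac{l(l+2)}{4(k'_\alpha+2)},
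\end{equation}
which is impossible.
\end{proof}

Some restriction on the level is needed. For $X=\SL_2$ at the critical level, the Cartan current lies in $\VM(X)$ but does not come from $\VZ(X)$.

\subsection{Spherical varieties}\label{sec:spherical}
Let $X$ be full and spherical, so that $B$ has an open orbit $X^\circ$ with finite stabiliser. Then $X^\circ/N$ is a quotient of $T$ by a finite subgroup. By \eqref{eq:right}, the $\ft[t]$-invariant sections of $\cD_{/N}$ over it form a Heisenberg vertex algebra $\pi$, generated by $\ft$ with the form $-\hat\kappa$. We normalise the field of $h\in\ft$ so that its zero mode multiplies a $B$-eigenfunction of weight $\lambda$ by $\lambda(h)$.

For a $B$-stable prime divisor $D\subset X$, define $\nu_D\in\ft$ by
\begin{equation}
  \lambda(\nu_D)=\operatorname{ord}_D\varphi
\end{equation}
for all rational $B$-eigenfunctions $\varphi$, with $\lambda$ the weight of $\varphi$. By fullness, $D$ meets $X_B$. Symbols are sections of vector bundles, so $\VM(X)$ consists of the elements of $\pi$ that are regular at the generic point of every $D$.

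To analyse this condition, recall the bosonisation of a $\beta\gamma$ system with $\gamma$ inverted \cite{FMS86,Ada19}. Normalise $\mathsf{n}=\mathopen{:}\gamma\beta\mathclose{:}$ by $\mathsf{n}_{(0)}\gamma=\gamma$, and put $\chi=\mathsf{n}+\partial\gamma/\gamma$. The fields $\chi$ and $\mathsf{n}$ commute and have norms $1$ and $-1$. They generate the charge zero part of the localised algebra. Within it, the charge zero part of the original $\beta\gamma$ system is the kernel of $\int\ee^\chi(z)\,\mathrm{d}z$.

\begin{theorem}\label{thm:spherical}
Let $X$ be full and spherical. Then every $\nu_D$ has norm $1$ in $\pi$, and at every level
\begin{equation}
  \VM(X)=\bigcap_D\ker\int\ee^{\nu_D}(z)\,\mathrm{d}z\subset\pi .
\end{equation}
If the level is nonresonant, the Miura map identifies $\VZ(X)$ with this intersection.
\end{theorem}

\begin{proof}
As $B$ has finitely many orbits in $X$, it has an open orbit in $D$. We may choose $x$ in this orbit so that the identity component of $B_x$ is a rank one torus $T_1\subset T$. Write $T=T_1\times T'$. The torus $T_1$ acts nontrivially on the normal line to $D$ at $x$, since general stabilisers are finite. By Luna's slice theorem, there is a $T_1$-equivariant map $\mathbb{A}^1\to X$ that sends $0$ to $x$ and is transverse to $D$. Then $NT'\times\mathbb{A}^1\to X$ is \'etale, and regularity along $D$ can be tested on it.

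On the quotient $T'\times\mathbb{A}^1$, Lemma~\ref{lem:split} gives $\cD_{/N}=\cD_{T'}\otimes\cD_{\mathbb{A}^1}$. Let $\gamma$ be the coordinate on $\mathbb{A}^1$, and let $\beta\in\cD_{\mathbb{A}^1}$ be a $T_1$-homogeneous lift of $\partial/\partial\gamma$. Considering $T_1$-weights shows that $\beta$ commutes with itself, so $\cD_{\mathbb{A}^1}$ is a $\beta\gamma$ system. The current of $T_1$ is the sum of a multiple of $\mathsf{n}$ and a regular $T$-invariant $1$-form. Such a form comes from $T'$.

It follows that $\chi$ commutes with all the currents of $T$, so $\chi\in\pi$. Its zero mode measures the order of vanishing along $\gamma=0$. Hence $\chi=\nu_D$, which therefore has norm $1$. After inverting $\gamma$, the $T$-invariant part of $\cD_{T'}\otimes\cD_{\mathbb{A}^1}$ is the tensor product of the Heisenberg algebra of $\chi$, that of $\mathsf{n}$, and the $T'$-invariant part of $\cD_{T'}$. By bosonisation, its regular elements are exactly those killed by $\int\ee^\chi(z)\,\mathrm{d}z$. This proves the formula for $\VM(X)$, and the last statement follows from Theorem~\ref{thm:nonres}.
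\end{proof}

\section{Outlook}\label{sec:outlook}
The main open case is that of varieties that are not full. There, the cover in \eqref{eq:galois} can be reducible, and the reflections of the little Weyl group \cite{Kno94} need not be simple reflections of $W$. We expect a version of Theorem~\ref{thm:main} in which the $L_\alpha$ are replaced by Levi subgroups attached to the spherical roots. The missing ingredient is an analogue of Lemma~\ref{lem:cover}.

Theorem~\ref{thm:main} describes $\VZ(X)$ by conditions and does not provide strong generators. It would be interesting to use it to find the levels at which a coset is larger than at generic level, since every such jump must be visible in an intersection of rank-one algebras.

One can also ask for versions in which $\cD$ is first subjected to a quantum hamiltonian reduction, or replaced by a sheaf on a supervariety. These would apply to cosets of W-algebras and W-superalgebras.

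\appendix
\section{Explicit realisations of cosets}\label{app:examples}

Consider first the variety of Proposition~\ref{prop:examples}(b), with $K$ simply connected of rank $l$ and with $m$ positive roots. For any $k_1,k_2\in\CC$, we have
\begin{equation}
  \VZ(X)=\Com\bigl(\VV^{k_1+k_2}(\fk),\VV^{k_1}(\fk)\otimes\VV^{k_2}(\fk)\bigr).
\end{equation}
Let $B_K=T_KN_K$ be a Borel subgroup of $K$. On the open set where the first two flags are opposite to the third, the quotient by $N$ is $T_K\times T_K\times N_K$. The Miura map is thus an embedding
\begin{equation}\label{eq:diag}
  \VZ(X)\hookrightarrow\bigl(\VV^{k_1+h^\vee}(\ft_K)\otimes\VV^{k_2+h^\vee}(\ft_K)\otimes(\beta\gamma)^{\otimes m}\bigr)^{\ft_K[t]} .
\end{equation}
The complement of this open set consists of $2l$ Schubert divisors. At all levels, the image of \eqref{eq:diag} consists of the elements that are regular along these divisors and satisfy the $3l$ conditions of Proposition~\ref{prop:sl2}. Regularity alone suffices when
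\begin{equation}\label{eq:levels}
  k_1+h^\vee\notin\QQ_{\geqslant0},\qquad k_2+h^\vee\notin\QQ_{\geqslant0},\qquad k_1+k_2+h^\vee\notin\QQ_{\leqslant0}.
\end{equation}

For $K=\SL_2$, the variety is spherical. The algebra $\pi$ has orthogonal generators $a_1,a_2,a_3$, given by the three coroots, with norms $2(k_1+2)$, $2(k_2+2)$ and $-2(k_1+k_2+2)$. There are three divisors, on each of which two of the flags coincide. They give
\begin{equation}
  \nu_{12}=\tfrac12(a_1+a_2-a_3),\qquad \nu_{13}=\tfrac12(a_1-a_2+a_3),\qquad \nu_{23}=\tfrac12(-a_1+a_2+a_3).
\end{equation}
Each has norm $1$, and their mutual products are $k_1+1$, $k_2+1$ and $-k_1-k_2-3$. This is the system of fermionic screening operators of Feigin and Semikhatov \cite{FS01}. By Theorem~\ref{thm:spherical}, its joint kernel is exactly the coset whenever \eqref{eq:levels} holds.

Now consider the varieties of Proposition~\ref{prop:examples}(c), for which $\VZ(X)=\Com(\VV^k(\fh),\VV^k(\fk))$. We measure the level against the trace form for $\mathfrak{gl}_{n+1}$, and against half the trace form for $\mathfrak{so}_{n+1}$. The weights of regular $B$-eigenfunctions are the pairs $(\lambda,\lambda')$ of interlacing highest weights of $K$ and $H$. Let $a_i$ and $b_i$ be the generators of $\pi$ whose zero modes give $\lambda_i$ and $\lambda'_i$. The $a_i$ are orthogonal to the $b_j$, and
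\begin{equation}
\begin{aligned}
  \mathfrak{gl}_{n+1}:&\quad (a_i,a_j)=(k+n+1)\delta_{ij}-1, & (b_i,b_j)&=1-(k+n)\delta_{ij},\\
  \mathfrak{so}_{n+1}:&\quad (a_i,a_j)=(k+n-1)\delta_{ij}, & (b_i,b_j)&=-(k+n-2)\delta_{ij}.
\end{aligned}
\end{equation}
The Picard group of $K$ is finite, so the number of $B$-stable prime divisors is $r$ minus the rank of the character group of $K$. This equals the number of interlacing inequalities. Each $\nu_D$ is therefore a positive multiple of the linear form in one of these inequalities, and the multiple is fixed by its norm. We obtain
\begin{equation}
  a_1-b_1,\quad b_1-a_2,\quad a_2-b_2,\quad b_2-a_3,\quad\dots,
\end{equation}
continued as long as the generators exist. In the orthogonal case there is one more, the sum of the last $a_i$ and the last $b_j$. For every $k\in\CC\setminus\QQ$, Theorem~\ref{thm:spherical} identifies the coset with the joint kernel of the corresponding $2n$ or $n$ fermionic screening operators. These are the systems studied in \cite{LS16,BFM18,PR19} and \cite{LS18}.

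\begin{thebibliography}{99}

\bibitem{Ada19} D.~Adamovi\'c, Realizations of simple affine vertex algebras and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$, \emph{Comm. Math. Phys.} 366 (2019), 1025--1067.

\bibitem{AG02} S.~Arkhipov and D.~Gaitsgory, Differential operators on the loop group via chiral algebras, \emph{Int. Math. Res. Not.} (2002), 165--210.

\bibitem{BFM18} M.~Bershtein, B.~Feigin and G.~Merzon, Plane partitions with a ``pit'': generating functions and representation theory, \emph{Selecta Math.} 24 (2018), 21--62.

\bibitem{BMP91} P.~Bouwknegt, J.~McCarthy and K.~Pilch, On the free field resolutions for coset conformal field theories, \emph{Nucl. Phys. B} 352 (1991), 139--162.

\bibitem{BFN16} A.~Braverman, M.~Finkelberg and H.~Nakajima, Instanton moduli spaces and $\mathcal{W}$-algebras, \emph{Ast\'erisque} 385 (2016).

\bibitem{CL19} T.~Creutzig and A.~Linshaw, Cosets of affine vertex algebras inside larger structures, \emph{J. Algebra} 517 (2019), 396--438.

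\bibitem{Feh23} Z.~Fehily, Inverse reduction for hook-type W-algebras, arXiv preprint (2023).

\bibitem{FS01} B.~Feigin and A.~Semikhatov, The $\widehat{s\ell}(2)\oplus\widehat{s\ell}(2)/\widehat{s\ell}(2)$ coset theory as a Hamiltonian reduction of $\widehat{D}(2|1;\alpha)$, \emph{Nucl. Phys. B} 610 (2001), 489--530.

\bibitem{Fre07} E.~Frenkel, \emph{Langlands Correspondence for Loop Groups}, Cambridge University Press, 2007.

\bibitem{FG06} E.~Frenkel and D.~Gaitsgory, Local geometric Langlands correspondence and affine Kac--Moody algebras, in \emph{Algebraic Geometry and Number Theory}, Progr. Math. 253, Birkh\"auser, 2006, 69--260.

\bibitem{FMS86} D.~Friedan, E.~Martinec and S.~Shenker, Conformal invariance, supersymmetry and string theory, \emph{Nucl. Phys. B} 271 (1986), 93--165.

\bibitem{Gen17} N.~Genra, Screening operators for $\mathcal{W}$-algebras, \emph{Selecta Math.} 23 (2017), 2157--2202.

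\bibitem{GMS01} V.~Gorbounov, F.~Malikov and V.~Schechtman, On chiral differential operators over homogeneous spaces, \emph{Int. J. Math. Math. Sci.} 26 (2001), 83--106.

\bibitem{GMS04} V.~Gorbounov, F.~Malikov and V.~Schechtman, Gerbes of chiral differential operators II. Vertex algebroids, \emph{Invent. Math.} 155 (2004), 605--680.

\bibitem{Kno94} F.~Knop, A Harish-Chandra homomorphism for reductive group actions, \emph{Ann. of Math.} 140 (1994), 253--288.

\bibitem{Kno95} F.~Knop, On the set of orbits for a Borel subgroup, \emph{Comment. Math. Helv.} 70 (1995), 285--309.

\bibitem{LL07} B.~Lian and A.~Linshaw, Howe pairs in the theory of vertex algebras, \emph{J. Algebra} 317 (2007), 111--152.

\bibitem{Lin09} A.~Linshaw, Invariant chiral differential operators and the $\mathcal{W}_3$ algebra, \emph{J. Pure Appl. Algebra} 213 (2009), 632--648.

\bibitem{LSS15} A.~Linshaw, G.~Schwarz and B.~Song, Arc spaces and the vertex algebra commutant problem, \emph{Adv. Math.} 277 (2015), 338--364.

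\bibitem{LS16} A.~Litvinov and L.~Spodyneiko, On W algebras commuting with a set of screenings, \emph{J. High Energy Phys.} 11 (2016), 138.

\bibitem{LS18} A.~Litvinov and L.~Spodyneiko, On dual description of the deformed $O(N)$ sigma model, \emph{J. High Energy Phys.} 11 (2018), 139.

\bibitem{MSV99} F.~Malikov, V.~Schechtman and A.~Vaintrob, Chiral de Rham complex, \emph{Comm. Math. Phys.} 204 (1999), 439--473.

\bibitem{PR19} T.~Proch\'azka and M.~Rap\v{c}\'ak, $\mathcal{W}$-algebra modules, free fields, and Gukov--Witten defects, \emph{J. High Energy Phys.} 05 (2019), 159.

\bibitem{Vin86} E.~B.~Vinberg, Complexity of actions of reductive groups, \emph{Funct. Anal. Appl.} 20 (1986), 1--11.

\end{thebibliography}

\end{document}
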